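\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{mathpazo}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{parskip}
\usepackage[shortlabels]{enumitem}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{claim}{Claim}
\newcommand{\ex}{{\rm ex}}
\newcommand{\sur}{{\rm sur}}
\newcommand{\eps}{\varepsilon}
\newcommand{\be}{\mathbf e}
\newcommand{\one}{\mathbf 1}

\title{On the set of Tur\'an densities in a hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The hypercube Tur\'an density $\pi_\square(H)$ of a graph $H$ is the limit, as
$n\to\infty$, of the largest proportion of the edges of $Q_n$ that an $H$-free
subgraph can have. Axenovich and Peji\'c proved that layered graphs of high
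girth can have Tur\'an density arbitrarily close to one. We prove that one can
be replaced here by any number in $[0,1]$: for every $g$, the Tur\'an densities
of connected layered graphs of girth at least $g$ are dense in $[0,1]$. In
particular, positive Tur\'an densities can be arbitrarily small, and the
hypercube has none of the jumps that the Erd\H{o}s--Stone--Simonovits theorem
gives for complete graphs. We also show that every number in $[0,1)$ is the
Tur\'an density of a family of such graphs, and we construct graphs of
arbitrarily high girth whose Tur\'an density is exactly $1/2$.
\end{abstract}

\section{Introduction}

The vertices of the \emph{hypercube} $Q_\Lambda$ are the subsets of a finite set
$\Lambda$, and $X$ is joined to $X\cup\{i\}$ whenever $i\notin X$. We write
$Q_n$ if $\Lambda=[n]=\{1,\ldots,n\}$. An \emph{edge layer} consists of the sets
of two consecutive sizes and all edges between them. Graphs that embed into an
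edge layer are called \emph{layered}. Let $\ex(Q_n,H)$ be the maximum number of
edges in an $H$-free subgraph of $Q_n$. By averaging over subcubes, the limit
\[
 \pi_\square(H)=\lim_{n\to\infty}\ex(Q_n,H)/|E(Q_n)|
\]
exists. We call it the \emph{Tur\'an density} of $H$. The Tur\'an density of a
family is defined in the same way, with all of its members forbidden.

If the host is a complete graph, the Erd\H{o}s--Stone--Simonovits
theorem~\cite{ESi,ESt} says that the only Tur\'an densities are
$0,1/2,2/3,3/4,\ldots$, and a single construction, the complete bipartite
graph, decides whether a density is positive. This paper is concerned with how
much of this picture remains true in the hypercube.

\paragraph{Related work.}
Chung~\cite{Ch} showed that cycles of length $8,12,16,\ldots$ have Tur\'an
density zero, and Conlon~\cite{C} extended this to all graphs with a partite
representation. More examples appear in~\cite{A,AMW} and in work of Zhu
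discussed in~\cite{AP}. Positive lower bounds come from edge colourings, as for
$C_6$ in~\cite{Ch,Co}, or from the linear-algebraic construction of Ellis, Ivan
and Leader~\cite{EIL}, which Grebennikov and Marciano~\cite{GM} adapted to
$C_{10}$. These bounds have been hard to match. For instance, Conder~\cite{Co}
and Baber~\cite{B} proved $1/3\leq\pi_\square(C_6)\leq0.36577$.
Offner~\cite{O} related the densities of certain graphs to those of subcubes.

Graphs of arbitrarily high girth and positive density were first found by
Behague, Leader, Morrison and Williams~\cite{BLMW}. Their graphs are not
layered. Axenovich and Peji\'c~\cite{AP} found layered ones, with densities
tending to one. At the other end of the scale, Alon, Radoi\v{c}i\'c, Sudakov and
Vondr\'ak~\cite{ARSV} constructed, for each $k$, a graph whose monochromatic
copies can be avoided with a bounded number of colours, but not with $k$ colours.
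This property gives no upper bound on the Tur\'an density.

Hypergraphs show that both kinds of behaviour near zero occur. For each
uniformity, the ordinary Tur\'an densities have a gap above zero, by a theorem
of Erd\H{o}s~\cite{E}. On the other hand, Mubayi and Zhao~\cite{MZ} proved that
the codegree densities of families are dense in $[0,1)$, and Piga and
Sch\"ulke~\cite{PS} found single hypergraphs of arbitrarily small positive
codegree density. See~\cite{GPRS,LP} for recent results on infinite families.
This suggests the following questions.

\emph{Are the positive Tur\'an densities in a hypercube bounded away from zero?
Is there any subinterval of $[0,1]$ that contains no Tur\'an density?}

We show that both answers are negative, already for single layered graphs of
high girth.

\paragraph{Our construction.}
The \emph{prefix sum} of an edge $\{X,X\cup\{i\}\}$ of $Q_n$ is $|X\cap[i-1]|$.
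For $I\subseteq\mathbb Z_b$, let $G_n(I)$ be the subgraph formed by the edges
whose prefix sum lies in $I$ modulo $b$. Subgraphs of this kind go back
to~\cite{Ch,Co,ARSV}. Our aim is to design a graph $H$ for which $G_n(I)$ is
nearly extremal.

We first work with forests whose edges have prescribed directions. If a subgraph
of $Q_n$ has density noticeably above $a/b$, then it contains a tree with $a+1$
parallel edges whose prefix sums are distinct modulo $b$. Such a tree is not yet
an obstruction, because its prefix sums change when the directions are permuted.
We therefore add further trees. These occur in every dense subgraph, but in
$G_n(I)$ they force the directions into a suitable order. We then convert the
resulting forest into an ordinary graph. For this, we join many sparse blow-ups
of the forest by long paths, so that in every embedding most of the edges that
ought to be parallel are parallel.

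\begin{theorem}\label{main}
Let $a,b,g$ be integers with $1\leq a\leq b-2$ and $g\geq3$, and let $\eps>0$.
There is a connected layered graph $H$ of girth at least $g$ such that
\[
 \frac ab\leq\pi_\square(H)\leq\frac ab+\eps .
\]
Moreover, $G_n(I)$ is $H$-free for every $n$ and every $a$-element set
$I\subseteq\mathbb Z_b$ that omits two consecutive residues. In particular, the
Tur\'an densities of connected layered graphs of girth at least $g$ are dense in
$[0,1]$.
\end{theorem}

The same tools give exact values. We are not aware of an earlier graph whose
Tur\'an density in the hypercube is positive and exactly known.

\begin{theorem}\label{exact}
Let $g\geq3$.
\begin{enumerate}[(i)]
\item Every $\gamma\in[0,1)$ is the Tur\'an density of a family of connected
layered graphs of girth at least $g$.
\item There is a connected graph $H$ of girth at least $g$ with
$\pi_\square(H)=1/2$.
\end{enumerate}
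\end{theorem}

Apart from Ramsey's theorem, the proofs are self-contained.

\paragraph{Notation and definitions.}
A graph $G$ has $|G|$ vertices and $\|G\|$ edges. Forests have infinite girth.
An \emph{embedding} is an injective homomorphism. We identify sets with their
indicator vectors and write $\one_i$ for the $i$th unit vector. The edge
$\{X,X\cup\{i\}\}$ has \emph{direction} $i$, \emph{lower end} $X$ and \emph{upper
end} $X\cup\{i\}$. The vertices of an edge layer are likewise lower or upper.

Let $K(r,t)$ be the following bipartite graph. Its upper vertices are the words
in $[t]^r$, and each is adjacent to the $r$ lower vertices obtained by replacing
one of its letters by $*$. Viewing a word as a set of pairs (position, letter),
with $*$ omitted, places $K(r,t)$ in an edge layer. A \emph{partite graph} is a
subgraph $\Gamma$ of some $K(r,t)$. These are the graphs with a partite
representation in the sense of~\cite{C}. We write $\Gamma_0$ and $\Gamma_1$ for
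the sets of lower and upper vertices of $\Gamma$.

For $F\subseteq Q_\Lambda$ and a partite graph $\Gamma$, the \emph{blow-up}
$F[\Gamma]$ has the vertices $(v,s)$ with $v\in V(F)$ and
$s\in\prod_{\lambda\in\Lambda}\Gamma_{v_\lambda}$. Two vertices $(v,s)$ and
$(v',s')$ are adjacent if $vv'$ is an edge of $F$, of direction $\lambda$ say,
$s_\lambda s'_\lambda\in E(\Gamma)$, and $s_\mu=s'_\mu$ for all $\mu\neq\lambda$.
If $\Gamma\subseteq K(r,t)$, then sending $(v,s)$ to the disjoint union of the
sets $s_\lambda$, which has size $|v|+(r-1)|\Lambda|$, embeds $F[\Gamma]$ into a
hypercube. So $F[\Gamma]$ is layered if $F$ lies in an edge layer.

A \emph{pattern} on $\Lambda$ is a forest $P$ with a proper colouring
$c:V(P)\to\{0,1\}$, in which each component is given as a subgraph of
$Q_\Lambda$ and each element of $\Lambda$ is the direction of some edge.
Different components are regarded as disjoint. A \emph{realisation} of $P$ in
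$G\subseteq Q_n$ consists of a homomorphism $\varphi:P\to G$, an injection
$\kappa:\Lambda\to[n]$ and signs $\sigma_\lambda\in\{-1,1\}$ such that
\[
 \varphi(w)-\varphi(v)=\sigma_\lambda\one_{\kappa(\lambda)}
\]
for every edge of $P$ with direction $\lambda$, lower end $v$ and upper end $w$.
Thus the components must use directions consistently, but their relative
positions are free. The realisation is \emph{straight} if all signs are $1$ and
$|\varphi(v)|+c(v)$ has the same parity for all $v\in V(P)$.

\section{Preliminary results}

We start with four lemmas that allow us to pass from patterns to graphs. The
first is a standard supersaturation argument. The case of a blown-up edge is
due to Conlon~\cite{C}; compare also~\cite{O}.

\begin{lemma}\label{blowup}
Let $H$ be a graph, $m\geq1$ and $0\leq\gamma<1$. Suppose that every subgraph of
$Q_m$ with more than $\gamma\|Q_m\|$ edges has an image $F$ under an automorphism
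of $Q_m$ such that $H$ embeds into a blow-up of $F$. Then
$\pi_\square(H)\leq\gamma$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{blowup}]
Fix $\delta>0$ and let $G\subseteq Q_n$ have at least $(\gamma+\delta)\|Q_n\|$
edges. Choose $X\in V(Q_n)$ and $i_1,i_2,\ldots\in[n]$ uniformly and
independently. For any $d$ and any $F\subseteq Q_d$, let $\tau(F)$ be the
probability that the map $\psi(y)=X+\sum_{j\leq d}y_j\one_{i_j}\pmod2$ sends all
edges of $F$ to edges of $G$. Automorphisms of $Q_d$ preserve $\tau$.

Each edge of $Q_m$ is sent to a uniformly random edge of $Q_n$. So with
probability at least $\delta$, more than $\gamma\|Q_m\|$ edges are sent into $G$.
Hence there is an $F\subseteq Q_m$ with $\tau(F)\geq\delta2^{-\|Q_m\|}$ such that
$H$ embeds into $F[K(r,t)]$. Here $r$ and $t$ can be taken independent of $n$.

To \emph{split} a coordinate $j$ of a subgraph $F'$ of a hypercube, replace it by
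$h$ new coordinates and take the union $F''$ of $h$ copies of $F'$. In each copy,
a different new coordinate plays the role of $j$ and the other new coordinates
have the default value $0$. Given $X$ and the indices of the remaining old
coordinates, these copies are sent into $G$ independently and with the same
probability. Jensen's inequality gives $\tau(F'')\geq\tau(F')^h$. By
complementing coordinates, the same holds with default value $1$.

Split each coordinate of $F$ into $r$ coordinates with default value $1$, and
then each of these into $t$ coordinates with default value $0$. The result is
$F[K(r,t)]$. So $\tau(F[K(r,t)])$ is at least a positive constant independent of
$n$. For $d=mrt$, the map $\psi$ is injective with probability $1-O(1/n)$. Thus
$G$ contains $H$ if $n$ is large.
\end{proof}

\begin{lemma}\label{girth}
For all integers $\Delta\geq2$ and $g\geq3$, there is a connected partite graph
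$\Gamma$ of girth at least $g$ and maximum degree at most $\Delta$ with
$\|\Gamma\|\geq\Delta|\Gamma|/8$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{girth}]
Let $t=2\Delta^g$. The graph $K=K(t,t)$ is $t$-regular. Let $\Gamma'$ be a
maximal spanning subgraph of girth at least $g$ and maximum degree at most
$\Delta$. At most $|K|\Delta^g/2=t|K|/4$ edges of $K$ join vertices at distance
less than $g$ in $\Gamma'$. By maximality, each of the other edges, of which
there are at least $t|K|/4$, has an end of degree $\Delta$ in $\Gamma'$. So there
are at least $|K|/4$ such vertices, and $\|\Gamma'\|\geq\Delta|K|/8$. Take a
component of largest average degree.
\end{proof}

\begin{lemma}\label{ears}
Let $s,s'$ be distinct vertices of a partite graph whose words differ in at most
four positions. Let $r\geq20$ be even if $s,s'$ lie on the same side, and odd
otherwise. Adding an $s,s'$-path of length $r$ with new internal vertices gives a
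partite graph, in which the old words are merely extended by the suffix $11$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{ears}]
Append $11$ to every word. Call a letter \emph{fresh} if it has not been used
before. If $s$ is a lower vertex, begin the path by replacing its $*$ with a
fresh letter, and do the same at $s'$. It remains to join two upper vertices that
differ in $d$ positions, $1\leq d\leq5$, by a path of a given even length at
least $18$.

A \emph{move} in a position replaces its letter by $*$ and then by a letter, so
it has length two. Make one move in each of the two new positions, then one in
each of the $d$ differing positions, and then moves in the two new positions
alternately until the required length is reached. The third phase has at least
two moves. The last move in each position writes the letter of the target word,
and all other moves write fresh letters.

No internal vertex of this walk ends in $11$, so all of them are new. The part of
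the word in the old positions is constant in the first and third phases and does
not repeat in the second. The suffix does not repeat within the first phase or
within the third. So the walk is a path.
\end{proof}

The next lemma is our only source of rigidity. Like the rigidity argument
in~\cite{AP}, it rests on the fact that edges of one direction form a matching.

\begin{lemma}\label{parallel}
Let $f,f'$ be embeddings of a graph $B$ into $Q_n$ with
$|f(v)\triangle f'(v)|\leq L$ for all $v$. Then
$f(w)-f(v)=f'(w)-f'(v)$ for all but at most $L|B|$ edges $vw$ of $B$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{parallel}]
For each vertex $v$, discard the at most $L$ edges at $v$ whose direction under
$f$ belongs to $f(v)\triangle f'(v)$. If a remaining edge has direction $i$ under
$f$, then $f$ and $f'$ agree in coordinate $i$ at both of its ends. So it has the
same direction and orientation under $f'$.
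\end{proof}

\begin{proposition}\label{transfer}
For every pattern $P$ and all integers $m\geq1$ and $g\geq3$, there is a
connected graph $H$ of girth at least $g$ with the following properties.
\begin{enumerate}[(a)]
\item If $G\subseteq Q_n$ contains a copy of $H$, then $P$ has a realisation in
$G$.
\item If $F\subseteq Q_m$ is connected and $P$ has a straight realisation in $F$,
then $H$ embeds into a blow-up of $F$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{transfer}]
Let $P$ be a pattern on $\Lambda$, and put $k=|\Lambda|$ and $p=|P|$. Choose an
even integer $\ell\geq\max\{g,11m2^m\}$, and let
\[
 L=2\ell+2,\qquad D=8^{k+1}p^2L,\qquad \Delta=8^{k+1}p(pD)^g .
\]
Take $\Gamma$ from Lemma~\ref{girth} and put $N=|\Gamma|^k$. Let $P[\Gamma]$ be
the disjoint union of the graphs $T[\Gamma]$ over all components $T$ of $P$. We
say that its vertex $(v,s)$ lies \emph{over} $v$, and similarly for edges. At
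most $N$ vertices lie over each $v$.

For $\be=(e_\lambda)\in E(\Gamma)^\Lambda$ and $v\in V(P)$, let $v^\be=(v,s)$,
where $s_\lambda$ is the end of $e_\lambda$ in $\Gamma_{v_\lambda}$. The map
$v\mapsto v^\be$ embeds $P$ into $P[\Gamma]$. We call its image $P^\be$ a
\emph{lift}, and write $\theta^\be$ for the image of an edge $\theta$ of $P$.
Each vertex of $P[\Gamma]$ lies in at least one and at most $\Delta^k$ lifts.

To construct $H$, take disjoint copies of \emph{all} connected subgraphs of
$P[\Gamma]$ of girth at least $g$, including single vertices. Call these copies
\emph{pieces}. For each $\be$, add a new vertex $o_\be$, called a \emph{hub}. For
each $v\in V(P)$ and each piece containing a copy of $v^\be$, join that copy to
$o_\be$ by a path of length $\ell+c(v)$ with new internal vertices, called a
\emph{cable}.

A cycle in $H$ lies in a piece or contains a cable, so $H$ has girth at least
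$g$. If $\be$ and $\be'$ differ in just one coordinate, and their edges in that
coordinate share a vertex, then $P^\be$ and $P^{\be'}$ share a vertex. Since
$\Gamma$ is connected, all hubs lie in one component, and so $H$ is connected.

To prove (a), fix an embedding of $H$ into $G$. If $B\subseteq P[\Gamma]$ has
girth at least $g$, then its components are pieces, so we obtain an embedding
$f_B:B\to G$. Passing through a hub shows that
\begin{equation}\label{close}
 |f_B(x)\triangle f_{B'}(x')|\leq L
 \quad\text{whenever $x\in V(B)$ and $x'\in V(B')$ lie in a common lift.}
\end{equation}
For an edge $\theta$ of $P$, the edges over $\theta$ form a disjoint union
$B_\theta$ of copies of $\Gamma$. If $\theta$ has lower end $v$ and upper end
$w$, consider the signed unit vector
\[
 \partial_\theta(\be)=f_{B_\theta}(w^\be)-f_{B_\theta}(v^\be).
\]
Call $\be$ \emph{good} if $\partial_\theta(\be)=\partial_{\theta'}(\be)$ whenever
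$\theta,\theta'$ have the same direction, and
$\partial_\theta(\be)\neq\pm\partial_{\theta'}(\be)$ whenever they have different
directions.

\begin{claim}\label{c:good}
At least half of all $\be\in E(\Gamma)^\Lambda$ are good.
\end{claim}

\begin{proof}[Proof of Claim~\ref{c:good}]
Fix edges $\theta,\theta'$ of $P$, let $\lambda$ be the direction of $\theta$,
and fix $e_\mu$ for all $\mu\neq\lambda$. If $\theta'$ has direction $\lambda$,
then $\theta^\be$ and $(\theta')^\be$ run through two copies of $\Gamma$ as
$e_\lambda$ varies. By \eqref{close} and Lemma~\ref{parallel}, the condition on
$\theta,\theta'$ fails for at most $L|\Gamma|$ choices of $e_\lambda$.

Otherwise, both ends of $\theta'$ have the same value $h$ in coordinate
$\lambda$, so $(\theta')^\be$ depends only on the end of $e_\lambda$ in
$\Gamma_h$. Once this end is fixed, the possible edges $\theta^\be$ share a
vertex, so their images have distinct directions. Thus the condition fails for at
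most $|\Gamma|$ choices of $e_\lambda$. Altogether, the proportion of tuples that
are not good is at most $p^2L|\Gamma|/\|\Gamma\|\leq8p^2L/\Delta\leq1/2$.
\end{proof}

\begin{claim}\label{c:sparse}
There is a set $\mathcal E$ of at least $2pLN$ good tuples whose lifts are
pairwise edge-disjoint and have a union $B$ of girth at least $g$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{c:sparse}]
Take a maximal set $\mathcal E$ of good tuples such that the lifts are
edge-disjoint, their union $B$ has girth at least $g$, and no vertex lies in more
than $D$ of them. Call a vertex \emph{full} if it lies in exactly $D$ of them.
There are at most $p|\mathcal E|/D$ full vertices. Since lifts are forests,
maximality implies that the lift of each good tuple contains a full vertex, or
two distinct vertices at distance less than $g$ in $B$.

The maximum degree of $B$ is at most $pD$, so there are at most $pN(pD)^g$ such
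pairs. If such a pair belongs to a lift $P^\be$, then it lies over distinct
vertices $v,w$ of one component of $P$. The pair then determines one end of every
$e_\lambda$, and both ends for each $\lambda$ with $v_\lambda\neq w_\lambda$. So
it belongs to at most $\Delta^{k-1}$ lifts. By Claim~\ref{c:good},
\[
 \frac12\,8^{-k}\Delta^kN
 \leq\frac{p|\mathcal E|}{D}\,\Delta^k+pN(pD)^g\Delta^{k-1}.
\]
The last term equals $8^{-k-1}\Delta^kN$. Hence
$|\mathcal E|\geq8^{-k}DN/(4p)=2pLN$.
\end{proof}

For each edge $\theta$ of $P$, apply Lemma~\ref{parallel} to the restrictions of
$f_B$ and $f_{B_\theta}$ to $B\cap B_\theta$, using \eqref{close}. This graph has
at most $2N$ vertices, so there are at most $2LN$ exceptional edges, each in just
one lift from $\mathcal E$. As $\|P\|<p$, some $\be\in\mathcal E$ has a lift
without exceptional edges. Since $\be$ is good, $v\mapsto f_B(v^\be)$ is a
realisation of $P$. This proves (a).

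To prove (b), let $\varphi$ be a straight realisation in $F$. We delete the
coordinates that are constant on $F$, so that every remaining coordinate is the
direction of an edge of $F$. We also identify $\Lambda$ with its image under
$\kappa$. Fix $v_0\in V(P)$ with $c(v_0)=0$. From now on, regard each hub $o_\be$
as an additional piece, consisting of a copy of $v_0^\be$.

Take a copy $\Gamma^A$ of $\Gamma$ for each piece $A$, by appending to all words
a letter that identifies $A$. For each cable, each pair of vertices in different
copies whose originals have distance at most three in $\Gamma$, and each length
between $20$ and $\ell+1$ of the appropriate parity, join the pair by a new path
of that length, reserved for that cable. By Lemma~\ref{ears}, the resulting graph
$\Gamma^+$ is partite. We embed $H$ into $F[\Gamma^+]$.

Choose a neighbour $\bar s$ of each $s\in V(\Gamma)$, and for $h\in\{0,1\}$ let
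$s^{(h)}$ be whichever of $s,\bar s$ lies in $\Gamma_h$. Map a vertex $(v,s)$ of
a piece $A$ to
\[
 \bigl(X,(s_j^{(X_j)})_j\bigr),\qquad\text{where } X=\varphi(v).
\]
Here $s_j$ is one fixed vertex of $\Gamma$ for all $j\notin\Lambda$, and all
entries are taken in the copy $\Gamma^A$. Let $T$ be the component of $P$ below
$A$. If $j$ is the direction of an edge of $T$, then $\varphi(v)_j=v_j$
throughout $T$, so the entry $s_j$ is retained. For every other $j$, both $s_j$
and $\varphi(v)_j$ are constant on $A$. Thus each piece is embedded, and
different pieces have disjoint images.

Now consider a cable from $o_\be$ to a copy of $v^\be$. Choose a walk in $F$ from
$\varphi(v_0)$ to $\varphi(v)$ of length $\ell+c(v)$ that starts with ten rounds
of a closed walk traversing every edge of $F$ twice. This is possible because
each round has length at most $m2^m$ and straightness gives the correct parity.
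Suppose that the walk uses direction $j$ exactly $r_j$ times, so
$20\leq r_j\leq\ell+1$. The $j$th entries of the images of the two ends of the
cable lie in different copies of $\Gamma$, their originals have distance at most
three, and they lie on the same side exactly when $r_j$ is even. So they are
joined by a reserved path $R_j$ of length $r_j$.

Follow the walk, and advance the $j$th entry by one step along $R_j$ whenever
direction $j$ is used. This gives a path in $F[\Gamma^+]$ with the required ends
and length. At each of its internal vertices, some entry $j$ is an internal
vertex of $R_j$. Indeed, up to the end of the first round this holds for the
direction of the first step, and afterwards it holds for the direction of the
last step. So these vertices avoid the images of all pieces and all other cables.
This proves (b).
\end{proof}

We now define the pattern for Theorem~\ref{main}. Fix $1\leq a\leq b-2$. A
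\emph{zigzag} is a path of length $2b$ in a hypercube whose edges have distinct
directions and go alternately up and down, starting upwards. A \emph{comb} is a
zigzag together with an edge going up from each of its $b+1$ lower vertices. A
\emph{spider} consists of zigzags, called \emph{legs}, with a common first vertex
and pairwise disjoint sets of directions, together with an edge going up from the
last vertex of each leg. In both cases, the added edges all have the same
direction, the \emph{test direction}, which is not used by the zigzags. Combs and
spiders are trees that lie in an edge layer.

We name the directions of a spider by symbols. The test direction is $\omega$,
and the $t$th upward and downward directions of leg $q$ are $\alpha_{q,t}$ and
$\beta_{q,t}$. Let $\Sigma$ be the set of these symbols for $0\leq q\leq b-1$ and
$t\in[b]$. Let $\Pi$ be the poset consisting of $\omega$, the symbols of the legs
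$0,\ldots,a$, a minimum $\bot$ and a maximum $\top$, generated by
\begin{align*}
 &\omega<\beta_{r,t},\quad \omega<\alpha_{r,b}
   &&(0\leq r\leq a,\ t\in[b]),\\
 &\alpha_{r,1}<\omega,\quad \alpha_{r,t+1}<\alpha_{r-1,t}
   &&(1\leq r\leq a,\ t\in[b-1]).
\end{align*}
Part (i) of the next lemma shows in particular that these relations are
consistent.

\begin{lemma}\label{poset}
\begin{enumerate}[(i)]
\item There is a linear order on $\Sigma$ with the following property. For any
$0\leq q_0<\cdots<q_a\leq b-1$, keeping only $\omega$ and the symbols of these
legs, renaming leg $q_r$ as $r$, and adding $\bot,\top$ at the ends gives a linear
extension of $\Pi$.
\item In every linear extension of $\Pi$, the numbers
$n_r=|\{t:\alpha_{r,t}\text{ precedes }\omega\}|$ satisfy
$0\leq n_0<\cdots<n_a\leq b-1$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{poset}]
For (i), sort the symbols $\alpha_{q,t}$ by increasing $t-q$, breaking ties by
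decreasing $q$. Insert $\omega$ directly after those with $t\leq q$, and put all
$\beta_{q,t}$ at the end. The relations hold because $q_r<b$, and because
$q_r\geq1$ and $t+1-q_r\leq t-q_{r-1}$ for $r\geq1$.

For (ii), the set counted by $n_r$ is contained in $[b-1]$. For $r\geq1$, it
contains $1$, and it contains $t+1$ for each $t$ counted by $n_{r-1}$.
\end{proof}

Let $\Lambda$ be the disjoint union of sets $\Lambda_x$, $x\in\Pi$, each of size
$2b|\Pi|$. The pattern $P(a,b)$ on $\Lambda$ has the following components, with
lower vertices coloured $0$ and upper vertices coloured $1$.
\begin{itemize}
\item For each choice of $\lambda_x\in\Lambda_x$, $x\in\Pi\setminus\{\bot,\top\}$,
there is a spider with legs $0,\ldots,a$ in which the direction named $x$ is
$\lambda_x$.
\item Let $x,y,z\in\Pi$ be distinct, with $x,y<z$ or $x,y>z$. There is a comb for
each choice of a sequence of $b$ distinct upward directions in $\Lambda_x$, a
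sequence of $b$ distinct downward directions in $\Lambda_y$, and a test direction
in $\Lambda_z$.
\end{itemize}

\begin{lemma}\label{avoid}
If $I\subseteq\mathbb Z_b$ has $a$ elements and omits two consecutive residues,
then $P(a,b)$ has no realisation in $G_n(I)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{avoid}]
Suppose that there is a realisation. In each $\Lambda_x$, keep $b|\Pi|$ elements
with the same sign $\sigma_x$. Scan their images under $\kappa$ from left to
right until $b$ elements of one set $\Lambda_x$ have appeared. Select these,
discard the rest of that set and everything else scanned so far, and repeat. Each
round removes fewer than $b$ elements from each remaining set. So we select $b$
elements of every $\Lambda_x$, and the images of the selected sets lie in disjoint
intervals. The order of these intervals is a linear order $\prec$ on $\Pi$. We
use only components whose directions are all selected. Write $[x\prec z]$ for
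$1$ if $x\prec z$ and for $0$ otherwise.

In a comb belonging to $x,y,z$, the prefix sums of the images of the $b+1$ test
edges form an arithmetic progression with difference
$\sigma_x[x\prec z]-\sigma_y[y\prec z]$. If this difference were $\pm1$ or
$\pm2$, the progression would meet one of the two consecutive residues omitted by
$I$. Hence
\begin{equation}\label{sides}
 \sigma_x[x\prec z]=\sigma_y[y\prec z]
 \quad\text{whenever $x,y<z$ or $x,y>z$ in $\Pi$.}
\end{equation}
Taking $z\in\{\bot,\top\}$ shows that $\bot$ and $\top$ are the two extreme
elements of $\prec$. Taking $z$ to be the last element of $\prec$ shows that all
other elements have a common sign $\sigma$. Taking $y=\bot$ shows that, for $x<z$
in $\Pi$, we have $x\prec z$ if and only if $\bot\prec z$. So either $\prec$ or
its reverse is a linear extension of $\Pi$. Let $n_0,\ldots,n_a$ be the numbers
that Lemma~\ref{poset}(ii) assigns to this extension.

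In the image of a spider, the test edge of leg $r$ has prefix sum
\[
 s+\sigma\sum_{t=1}^b\bigl([\alpha_{r,t}\prec\omega]-[\beta_{r,t}\prec\omega]\bigr),
\]
where $s$ does not depend on $r$. This equals $s+\sigma n_r$ if $\prec$ is the
extension, and $s-\sigma n_r$ if its reverse is. In both cases $I$ contains $a+1$
distinct residues, a contradiction.
\end{proof}

It remains to find $P(a,b)$ in dense graphs. Let $B$ be a subgraph of an edge
layer of $Q_m$ and let $\varnothing\neq J\subseteq[m]$. For $X\in V(B)$, let
$u_J(X)$ be the proportion of the directions in $J$ that are used by edges of $B$
at $X$, and let $z_J(X)=|J\setminus X|/|J|$. For $0\leq\rho\leq1$, define the
\emph{surplus}
\[
 \sur_\rho(B,J)=\frac1{|B|}\sum_{X\text{ lower}}\bigl(u_J(X)-\rho z_J(X)\bigr).
\]
It is at most $1$, and it is the average of $\sur_\rho(B,\{j\})$ over $j\in J$.
The first step in the next proof is an energy increment argument on intervals, as
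in the regularity lemma for words of Axenovich, Person and Puzynina~\cite{APP}.

\begin{lemma}\label{spider}
For every $\delta\in(0,1]$ there is an $M=M(b,\delta)$ such that the following
holds. Suppose that $|J|\geq M$ and $\sur_\rho(B,J)\geq\delta$, and fix a linear
order on $\Sigma$. Then $B$ contains a spider whose legs are indexed by more than
$\rho b$ of the numbers $0,\ldots,b-1$, and whose directions lie in $J$ and are
ordered in the same way as their symbols.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{spider}]
Let $k=|\Sigma|$, $\eta=\delta^2/(100b)$, $h=\lceil4k/(\delta\eta^2)\rceil$ and
$M=k^h$. By keeping the directions of largest surplus, we may assume that
$|J|=M$. For $0\leq\nu\leq h$, divide $J$ into $k^\nu$ consecutive parts of equal
size, the \emph{intervals of level $\nu$}. Let $E_\nu\in[0,2]$ be the average of
$u_S(X)^2+z_S(X)^2$ over these intervals $S$ and over $X\in V(B)$. For some
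$\nu<h$ we have $E_{\nu+1}-E_\nu\leq2/h$. This difference is the average of
\[
 \bigl(u_{S'}(X)-u_S(X)\bigr)^2+\bigl(z_{S'}(X)-z_S(X)\bigr)^2
\]
over $S$ of level $\nu$, its $k$ subintervals $S'$ of level $\nu+1$, and
$X\in V(B)$. At least a proportion $\delta/2$ of the intervals $S$ have surplus
at least $\delta/2$. For one of these, the average over $S'$ and $X$ is at most
$4/(\delta h)\leq\eta^2/k$. By the Cauchy--Schwarz inequality, both
$|u_{S'}-u_S|$ and $|z_{S'}-z_S|$ then have average at most $\eta$ on $V(B)$, for
each $S'$.

Name these subintervals $S_x$, $x\in\Sigma$, following the given order. Put
$u=u_{S_\omega}$ and $z=z_{S_\omega}$, and let $U$ and $Z$ be their sums over the
lower vertices of $B$. Then
\begin{equation}\label{regular}
 U-\rho Z\geq\frac{\delta|B|}4,\qquad
 \sum_{X\in V(B)}|u_{S_x}(X)-u(X)|\leq2\eta|B|\quad\text{for all }x\in\Sigma.
\end{equation}

Fix a leg $q$, and let $T_1,\ldots,T_{2b}$ be the intervals with the names
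$\alpha_{q,1},\beta_{q,1},\ldots,\alpha_{q,b},\beta_{q,b}$. Let $V_t$ be the set
of lower vertices of $B$ for even $t$, and of upper vertices for odd $t$. For
$X\in V_t$, let $f^q_t(X)$ be the proportion of those $i\in S_\omega\setminus X$
for which $B$ has a walk from $X$ with successive directions in
$T_{t+1},\ldots,T_{2b},\{i\}$. We interpret $0/0$ as $0$. In particular,
$f^q_{2b}=u/z$.

Suppose that $X\in V_{t-1}$ and $Y\in V_t$ are joined in $B$ by an edge with
direction in $T_t$. Then $S_\omega\setminus X=S_\omega\setminus Y$, and so
$f^q_{t-1}(X)\geq f^q_t(Y)$. Summing over all such edges gives
\[
 \sum_{X\in V_{t-1}}u_{T_t}(X)f^q_{t-1}(X)\geq\sum_{Y\in V_t}u_{T_t}(Y)f^q_t(Y).
\]
By \eqref{regular}, replacing $u_{T_t}$ with $u$ on both sides costs at most
$2\eta|B|$ in total. Combining the resulting inequalities for $t=1,\ldots,2b$
and applying the Cauchy--Schwarz inequality, we obtain
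\[
 \sum_{X\in V_0}u(X)f^q_0(X)
 \geq\sum_{X\in V_0}\frac{u(X)^2}{z(X)}-4b\eta|B|
 \geq\frac{U^2}Z-\frac{\delta^2|B|}{25}>\rho U .
\]
The last step uses $U^2/Z-\rho U=U(U-\rho Z)/Z\geq\delta^2|B|/16$, which follows
from \eqref{regular} and $Z\leq|B|$.

Summing over the $b$ legs, we find a lower vertex $X$ with
$\sum_qf^q_0(X)>\rho b$. So some $i\in S_\omega\setminus X$ is counted for more
than $\rho b$ values of $q$. Since the intervals $S_x$ are disjoint, the
corresponding walks form the required spider.
\end{proof}

As in~\cite{AKS,ARSV}, we next apply Ramsey's theorem to the directions. To retain
the surplus, we cover almost all directions by homogeneous sets.

\begin{proposition}\label{force}
For every $\eps\in(0,1)$ there is an $m$ such that every $G\subseteq Q_m$ with
$\|G\|\geq(a/b+\eps)\|Q_m\|$ has a connected subgraph that lies in an edge layer
and in which $P(a,b)$ has a straight realisation.
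\end{proposition}

\begin{proof}[Proof of Proposition~\ref{force}]
Let $\rho=a/b$ and $\delta=\eps/8$. Choose an integer $M$ that is at least each
of $|\Lambda|$, $2/\delta$, $M(b,\delta)$ and $M(b,\delta^2/4)$, and let $m$ be
large.

We may assume that $G$ is spanning. Intersect $G$ with each edge layer, and
consider the components $C$ of all these graphs, including isolated vertices. We
have $\sum_C|C|\leq2^{m+1}$ and
\[
 \sum_C m|C|\,\sur_\rho(C,[m])=\|G\|-\rho\|Q_m\|\geq\eps m2^{m-1}.
\]
So we can fix a component $C$ with $\sur_\rho(C,[m])\geq2\delta$.

A \emph{shape} is a comb, or a spider with legs $0,\ldots,a$, together with a
prescribed relative order of its directions. There are finitely many shapes. Call
$J\subseteq[m]$ \emph{homogeneous} if, for each shape with $d$ directions, either
every $d$-subset of $J$ or none is the set of directions of a copy of that shape
in $C$. By Ramsey's theorem, there is an $M'$, independent of $m$ and $C$, such
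that any $M'$ directions include a homogeneous $M$-set. Thus all but fewer than
$M'$ directions can be partitioned into homogeneous $M$-sets. For
$m\geq M'/\delta$, one of these sets $J$ satisfies $\sur_\rho(C,J)\geq\delta$.

\begin{claim}\label{c:comb}
Every comb shape in which the test direction comes first or last occurs in $C$
with directions in $J$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{c:comb}]
By symmetry, suppose that the test direction comes last. At least $\delta M|C|$
edges of $C$ have their direction in $J$. By convexity, at least
$|C|\delta M(\delta M-1)/2\geq\delta^2M^2|C|/4$ pairs of these edges share their
lower end. Some $i\in J$ is the larger direction in at least $\delta^2M|C|/4$ of
the pairs. Let $C'$ be the spanning subgraph of $C$ formed by the edges of smaller
direction in these pairs. Then $\sur_0(C',J)\geq\delta^2/4$.

Apply Lemma~\ref{spider} to $C'$ with $\rho=0$, using an order on $\Sigma$ in
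which the symbols of each leg are ordered as in the zigzag of the desired comb.
We obtain at least one leg. All its directions are smaller than $i$, and each of
its lower vertices is the lower end of an edge of $C$ with direction $i$. This is
the required comb.
\end{proof}

Finally, apply Lemma~\ref{spider} to $C$ with $\rho=a/b$ and the order from
Lemma~\ref{poset}(i), and keep $a+1$ legs. The order of the directions of this
spider, with $\bot$ and $\top$ added, is a linear extension of $\Pi$. Choose an
injection $\kappa:\Lambda\to J$ that places the sets $\Lambda_x$ one after another
in this order. Under $\kappa$, every spider of $P(a,b)$ has the shape just found,
and every comb has its test direction first or last. By Claim~\ref{c:comb} and
homogeneity, each component of $P(a,b)$ occurs in $C$ with the directions
prescribed by $\kappa$. Lower vertices are sent to lower vertices of $C$ and upper
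vertices to upper ones, so we have a straight realisation.
\end{proof}

\section{Proofs of Theorems~\ref{main} and~\ref{exact}}

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume that $\eps<1-a/b$. Take $m$ from Proposition~\ref{force}, and let
$H$ be the graph that Proposition~\ref{transfer} gives for $P(a,b)$, $m$ and $g$.
It is connected and has girth at least $g$.

By Proposition~\ref{force} and Proposition~\ref{transfer}(b), every
$G\subseteq Q_m$ with at least $(a/b+\eps)\|Q_m\|$ edges has a subgraph $F$ in an
edge layer such that $H$ embeds into a blow-up of $F$. Taking $G=Q_m$ shows that
$H$ is layered. Since a blow-up of $F$ is contained in the corresponding blow-up
of $G$, Lemma~\ref{blowup} gives $\pi_\square(H)\leq a/b+\eps$.

Let $I\subseteq\mathbb Z_b$ have $a$ elements and omit two consecutive residues.
By Lemma~\ref{avoid} and Proposition~\ref{transfer}(a), the graph $G_n(I)$ is
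$H$-free, and so is $G_n(I+s)$ for each $s\in\mathbb Z_b$. Every edge of $Q_n$
belongs to exactly $a$ of these $b$ graphs. Hence
$\ex(Q_n,H)\geq(a/b)\|Q_n\|$ for every $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exact}]
For (i), let $a_k=\lfloor\gamma2^k\rfloor+1$, and choose $k_0$ with
$a_{k_0}\leq2^{k_0}-2$. Since $a_{k+1}\leq2a_k$, there are sets
$I_k\subseteq\mathbb Z_{2^k}\setminus\{0,1\}$ of size $a_k$, for $k\geq k_0$, such
that $I_{k+1}$ reduces modulo $2^k$ to a subset of $I_k$. Let $H_k$ be given by
Theorem~\ref{main} with $a=a_k$, $b=2^k$ and $\eps=2^{-k}$. The family
$\{H_k:k\geq k_0\}$ has Tur\'an density at most
$\inf_k\pi_\square(H_k)=\gamma$.

Conversely, fix $n$. For each $k$, some $G_n(I_k+s)$ has at least
$\gamma\|Q_n\|$ edges. It is contained in $G_n(I_j+s)$ for $k_0\leq j\leq k$, so
it contains none of $H_{k_0},\ldots,H_k$. As $Q_n$ has finitely many subgraphs,
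one subgraph arises for infinitely many $k$, and it avoids the whole family.

For (ii), let $P$ be the path $\varnothing,\{1\},\{1,2\},\{2\}$ in $Q_2$, coloured
by parity, and let $H$ be given by Proposition~\ref{transfer} with $m=2$. Every
subgraph of $Q_2$ with more than two edges contains an image of $P$ under an
automorphism. So Proposition~\ref{transfer}(b) and Lemma~\ref{blowup} give
$\pi_\square(H)\leq1/2$. In any realisation of $P$, the two parallel edges lie in
consecutive edge layers. By Proposition~\ref{transfer}(a), the union of the even
edge layers and the union of the odd edge layers are both $H$-free. Thus
$\pi_\square(H)\geq1/2$.
\end{proof}

\section{Concluding remarks}

We have not classified the graphs of positive Tur\'an density, and this problem
remains open. Theorem~\ref{main} does restrict the form of a solution. Any sequence
of subgraphs of $Q_n$ with density bounded away from zero eventually contains a
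fixed graph of positive Tur\'an density. So no finite list of constructions can
play the role that complete bipartite graphs play in the classical theory.

If all hypercubes have $s$-colourings of their edges without a monochromatic $H$,
then $\pi_\square(H)\geq1/s$, as noted in~\cite{AP}. This bound cannot be improved
for any $s\geq2$, even for graphs of high girth. For $s\geq3$, take $a=1$ and
$b=s$ in Theorem~\ref{main}. For $s=2$, take the graph in
Theorem~\ref{exact}(ii). That graph is not layered, so we also obtain another
proof that such graphs can have arbitrarily high girth~\cite{BLMW}.

Two questions are left open by our method. First, is every rational number in
$[0,1)$ the Tur\'an density of a single graph? The pattern $P(a,b)$ does not
depend on $\eps$, but the length of the cables does, and we do not know whether a
fixed length gives exactly $a/b$. Second, call $H$ \emph{Ramsey} if, for every
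$s$, each $s$-colouring of the edges of a large enough hypercube contains a
monochromatic $H$. None of our graphs is Ramsey, whereas $C_{10}$ is Ramsey and
has positive density~\cite{ARSV,GM}. Can Ramsey graphs have arbitrarily small
positive Tur\'an density?

\end{document}
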